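\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{The exotic baryon mass and the $\Theta^+$ binding threshold in the Skyrme model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Upper and lower bounds on the mass of a bound $S=+1$ baryon, and on the kaon mass at which binding sets in, are proved as functions of the Skyrme charge $e$. They hold at order $N_c^0$ in the minimal SU(3) model with $m_\pi=0$ and $f_K=f_\pi$, for the exact profile, in all partial waves and to all orders in $m_K$. For physical $f_\pi$ and $m_K$, an exotic is bound if and only if $e<e_c$, where $3.4<e_c<3.9$. The rigid rotator threshold becomes exact at small $e$. It fails at large $e$, where the first exotic to bind has negative parity.
\end{abstract}

\maketitle

Duplan\v{c}i\'c and Trampeti\'c \cite{DT} tabulated the {\bf 8}, {\bf 10} and $\overline{\bf 10}$ masses of the minimal SU(3) Skyrme model against the Skyrme charge $e$. Their exotic masses rest on three approximations: an arctan ansatz for the profile, first order in flavor symmetry breaking, and rigid rotation of the soliton. Depending on $e$, their $\Theta^+$ falls on either side of the $KN$ threshold. The purpose of this report is to drop all three approximations. At leading order in $1/N_c$, we establish when an exotic baryon lies below threshold, how light it can be, and which parity binds first.

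The early evidence for the $\Theta^+(1540)$ was not confirmed by high-statistics experiments \cite{Hicks}. There is thus no established exotic mass to fit, and it matters what the model itself implies.

The rotator predictions \cite{rot} have been refined by solving for the profile and treating symmetry breaking numerically \cite{YA}. However, the $\overline{\bf 10}$--{\bf 8} splitting is of order $N_c^0$, so rigid rotation is not a controlled approximation for it \cite{Cohen,IKOR}. At this order the exact description is the kaon fluctuation equation of Callan and Klebanov \cite{CK}, which the rotator reproduces once vibrations are added \cite{WW}. The work closest to ours is that of Itzhaki, Klebanov, Ouyang and Rastelli \cite{IKOR}, who solved this equation numerically for several parameter sets. They found no exotic for the standard parameters, and a $P$-wave bound state once $m_K$ is raised to about 1.1 GeV. They concluded that the exotic has positive parity if it exists. Vector mesons were included in Ref.~\cite{PRM}. We know of no earlier result covering all couplings and all partial waves.

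We take ${\cal L}={\cal L}_\sigma+{\cal L}_{Sk}+{\cal L}_{WZ}+{\cal L}_{SB}$ with $m_\pi=0$ and $f_K=f_\pi$, normalized so that the measured $f_\pi$ is 93 MeV. In units $ef_\pi=1$ two parameters remain, both of order $N_c^0$:
\begin{equation}
m=\frac{m_K}{ef_\pi},\qquad G=\frac{N_ce^2}{4\pi^2}.
\end{equation}
The profile solves
\begin{equation}
\left[(r^2+2\sin^2F)F'\right]'=\sin 2F\left(1+F'^2+\frac{\sin^2F}{r^2}\right),\qquad F(0)=\pi,\quad F(\infty)=0 .
\label{eom}
\end{equation}
The solution is unique and decreasing \cite{MT,CDSS}. It has the standard expansions $F=\pi-\alpha r+O(r^3)$ and $F=\beta r^{-2}-\beta^3r^{-6}/21+O(r^{-8})$, with $\alpha,\beta>0$. We abbreviate
\[
a=-F',\qquad b=\frac{\sin F}{r},\qquad s=\sin\frac F2,\qquad x=s^2,\qquad C=\cos F=1-2x .
\]

An $S=+1$ kaon mode with energy $\omega$, orbital momentum $L$ and grand spin $T=L\pm\frac12$ is a stationary point of \cite{CK,IKOR}
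\begin{equation}
q_\omega[k]=\int_0^\infty r^2\left\{hk'^2+\left(V+m^2+G\omega ab^2-f\omega^2\right)k^2\right\}dr ,
\label{q}
\end{equation}
where $h=1+b^2/2$, $f=1+(a^2+2b^2)/4$ and
\begin{align}
V={}&-\frac{a^2+2b^2}{4}-\frac{b^2(b^2+2a^2)}{2}
+\frac{4+a^2+b^2}{4r^2}\left[L(L+1)+2x^2+4x\,{\bf I\cdot L}\right]\nonumber\\
&+\frac{3}{2r^2}\left\{b^2(x^2-C\,{\bf I\cdot L})+\left[(x+{\bf I\cdot L})F'\sin F\right]'\right\}.
\label{V}
\end{align}
An exotic bound state is a normalizable mode with $0<\omega<m$. At order $N_c^0$, $\omega$ is its mass above the nucleon. The $T=\frac12$ channel with $L=1$ gives the $\Theta^+$, with $J^P=\frac12^+$. The one with $L=0$ gives $J^P=\frac12^-$ and has no rotator counterpart.

The large-$N_c$ rigid rotator \cite{KK,WW} amounts to fixing $k=s$. Its energy $\omega_{\rm rot}$ is the positive root of $q_\omega[s]=0$. In physical units this equation reads $\lambda_s\omega^2-N_c\omega/4-3\gamma/8=0$, where $\lambda_s$ and $\gamma$ are the strange moment of inertia and the symmetry breaker of Ref.~\cite{DT}, evaluated on the exact profile. Let $m_{\rm rot}$ be the value of $m$ at which $\omega_{\rm rot}=m$.

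We shall prove the following.

(A) For every $G>0$, the $\frac12^\pm$ channel has a bound state exactly when $m$ exceeds a threshold $m_\pm(G)$. Some partial wave has one exactly when $m>m_c\equiv\min(m_+,m_-)$, and the lightest has $T=\frac12$. Moreover,
\begin{equation}
\min(1.2\,G,\;1.44)\le m_c\le m_{\rm rot}<1.781\,G ,
\label{A1}
\end{equation}
and the $\frac12^-$ channel binds whenever
\begin{equation}
0.1074\,m^2-0.1015\,Gm\ge 0.276+0.048/\sqrt m .
\label{A2}
\end{equation}

(B) Every exotic bound state satisfies
\begin{equation}
\omega>m_c,\qquad m^2-\omega^2<\frac{\omega^4}{7.9\,G^2}.
\label{B}
\end{equation}
If $m>m_{\rm rot}$, the lightest one has $\omega\le\omega_{\rm rot}$.

(C) For $G\le0.8$ positive parity binds first, $m_+<m_-$. As $G\to0$, $m_c=m_{\rm rot}\,[1-O(G^2)]$.

(D) As $G\to\infty$, $m_\pm/G^{2/5}\to c_\pm$ with $0<c_-<c_+$. Hence negative parity binds first for all sufficiently large $G$.

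We begin with bounds on the exact profile, which take the place of the arctan ansatz. Define
\[
\kappa=\frac ab,\qquad \theta=\frac1\kappa,\qquad r=\ell\,\sqrt{\frac{1-x}{s}},
\]
so that $b=2s^{3/2}/\ell$. The ansatz corresponds to $\kappa\equiv2$. We claim that the true functions $\kappa(r)$ and $\ell(r)$ obey
\begin{equation}
1\le\kappa<2.01,\qquad \tilde\ell^{\,2}\le\ell^2\le1.4,\qquad
\tilde\ell^{\,2}\equiv0.99\,[4x\exp(1-4x)]^{1/14}.
\label{prof}
\end{equation}
A much tighter, computer-assisted enclosure of $F$ is given in Ref.~\cite{CDSS}. The bounds (\ref{prof}) need only the maximum principle, and they lead to Beta integrals.

Equation (\ref{eom}) gives
\begin{gather}
(1+2b^2)\,r\kappa'={\cal N}\equiv C(\kappa^2-2)-\kappa+2b^2\left[\kappa+C(2\kappa^2-1)\right],\label{N}\\
rb'=-b(1+\kappa C),\qquad rC'=\kappa(1-C^2).\nonumber
\end{gather}
With ${\cal D}=\theta r\,d/dr=-2x(1-x)\,d/dx$ and $\theta_0=(1+x)/2$, these become
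\begin{gather}
{\cal D}\ln\ell=\theta-\theta_0,\qquad \ell^2A[\theta]+8s^3B[\theta]=0,\label{sys}\\
A[\theta]={\cal D}\theta-\theta^2+C(\theta-2\theta^3),\qquad
B[\theta]={\cal D}\theta+\theta^2+C(2\theta-\theta^3).\nonumber
\end{gather}
At large $r$ we have $\theta=\frac12-\frac x7+O(s^3)$. Near the origin, (\ref{sys}) gives
\begin{equation}
\theta=1-\eta(1-x)+\dots,\qquad \eta=\frac25\,\frac{8-\ell^2}{8+\ell^2}\bigg|_{r=0}.
\label{eta}
\end{equation}

Thus $\ell$ increases near $r=0$ and decreases at large $r$, so its maximum is interior. There $\theta=\theta_0$ and ${\cal D}\theta\le{\cal D}\theta_0$, which gives $\ell^2A[\theta_0]+8s^3B[\theta_0]\ge0$. Explicitly,
\[
\ell^2(9+7x+2x^2)\le4s(9-4x-7x^2-2x^3).
\]
The bound $\ell^2\le1.4$ therefore follows if
\[
P(s)=12.6-36s+9.8s^2+16s^3+2.8s^4+28s^5+8s^7
\]
is positive. It is, because $P$ is convex, $P(\frac12)=0.1625$, $P'(\frac12)=-3.175$, and $P''>156$ for $s\ge\frac12$.

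For the lower bound, put $\tilde\theta=\theta_0+{\cal D}\ln\tilde\ell=(3+6x-2x^2)/7$. One finds $343A[\tilde\theta]=-(1-x){\cal A}$ and $343B[\tilde\theta]=(1-x){\cal B}$, where
\begin{gather*}
{\cal A}=-30+1026x+792x^2-260x^3-2Y,\qquad {\cal B}=330-114x-284x^2+88x^3+Y,\\
Y=x^4(296-136x+16x^2)\ge x^4(289-116x).
\end{gather*}
Suppose that $\min\ell/\tilde\ell<1$. The ratio diverges at infinity. The minimum is not at $r=0$, since $\ell^2<1$ there would give $\eta>2/7$ and an initially decreasing ratio. At an interior minimum $\theta=\tilde\theta$ and ${\cal D}\theta\ge{\cal D}\tilde\theta$, so $8s^3{\cal B}\le\ell^2{\cal A}$ with $\ell^2<0.99$. Since ${\cal A}+2{\cal B}>0$, this forces ${\cal A}>0$, and hence $8s^3{\cal B}-0.99{\cal A}<0$.

To exclude this, replace $Y$ by its lower bound. Then divide twice by $y=s-0.32$ and twice by $z=s-0.8$. The result is
\begin{equation}
8s^3{\cal B}-0.99{\cal A}\ge c_0+c_1y+y^2\left[c_2+c_3z+z^2H(s)\right],
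\label{horner}
\end{equation}
with $c_0=0.502\ldots$, $c_1=0.91\ldots$, $c_2=64.1\ldots$ and $c_3=-603.4\ldots$. Rounding the coefficients of the quotient down,
\begin{align*}
H\ge{}&-405+2729s+5053s^2+6304s^3+6463s^4+3798s^5+1330s^6\\
&-706s^7-2079s^8-928s^9 .
\end{align*}
So $H\ge-405$ on $[0,0.8]$ and $H>5000$ on $[0.8,1]$. The bracket in (\ref{horner}) then exceeds 45 and the right side is positive, a contradiction.

Next consider $\kappa$. It exceeds 1 near the origin by (\ref{eta}), and it tends to 2 at infinity. At $\kappa=1$ we have ${\cal N}=(1+C)(2b^2-1)$. An interval with $\kappa<1$ would thus begin with $2b^2\le1$ and end with $2b^2\ge1$. But $b$ strictly decreases on such an interval, so $\kappa\ge1$.

At $\kappa=2.01$ and $x\le\frac12$, the bound $2b^2\ge5.7s^3$ gives
\[
{\cal N}\ge0.03-4.1x+5.7s^3(9.09-14.17x).
\]
This is positive, since the last term exceeds $31s^3$ for $x\le\frac14$ and $5.7x$ for $\frac14\le x\le\frac12$. In the region $C\ge0$, therefore, $\kappa$ can cross 2.01 only upward. As $\kappa\to2$, it stays below 2.01 there.

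If $\kappa$ reached 2.01 at some $C<0$, it would have an interior maximum with $\kappa>2$, ${\cal N}=0$ and ${\cal N}'\le0$. The condition ${\cal N}=0$ puts the bracket in (\ref{N}) between 0 and $\kappa$, so $|C|<2/7$. Differentiating then gives $r{\cal N}'\ge\kappa b^2(14\cdot\frac{45}{49}-4)>0$, a contradiction. This proves (\ref{prof}).

We now reduce the kaon problem to two channels. Label the partial waves by the integer $n=2+2\,{\bf I\cdot L}\ne1$, so that $L(L+1)=(n-1)(n-2)$. The $\frac12^+$ and $\frac12^-$ channels are $n=0$ and $n=2$. From (\ref{V}) and (\ref{eom}),
\begin{equation}
r^2(V_n-V_0)=n\left[\frac{4+a^2+b^2}{4}(n-2-C)+W\right],\qquad
W=\frac{3b^2\left[C(1+\kappa^2)+2\kappa\right]}{4(1+2b^2)} .
\end{equation}
By (\ref{prof}), $0<W<1.51+1.9C$ for $C\ge0$, and $-0.39<W<1.51$ for $C<0$. The first bracket is therefore positive for $n\ge3$ and negative for $n\le-1$. Hence $V_n>V_0$ in every channel with $T>\frac12$.

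At $m=\omega=0$ the channel $n=0$ has the solution $k=\sin(F/2)$ \cite{CK}. The substitution $F\to\pi-F$ preserves the differential equation (\ref{eom}) and exchanges $V_0$ and $V_2$, so the channel $n=2$ has the solution $k=\cos(F/2)$. We put $k=\sqrt w\,u$, with $w=x$ for $\frac12^+$ and $w=1-x$ for $\frac12^-$. The threshold form $Q\equiv q_{\omega=m}$ becomes
\begin{align}
Q&=\int_0^\infty r^2w\left\{hu'^2+\left[mGab^2-m^2(f-1)\right]u^2\right\}dr\label{Qr}\\
&=2\int_0^1ws^2\sqrt{1-x}\left\{(1-x)J\left(\frac{du}{ds}\right)^2+\left(4mG-\frac{m^2\sigma}{b}\right)u^2\right\}ds ,\label{Qs}
\end{align}
where $\sigma=\kappa+2/\kappa$ and $J=\kappa(1/b+b/2)$. Since $\tilde\ell\ge0.93\sqrt s$, (\ref{prof}) gives
\begin{equation}
2\sqrt2\le\sigma<3.006,\qquad 1/b\ge0.465/s,\qquad J\ge\max(\sqrt2,\;0.465/s).
\label{aux}
\end{equation}

In particular, $\int r^2(hk'^2+Vk^2)\,dr\ge0$ in all channels. So $q_\omega[k]$ is positive at $\omega=0$, and it is concave in $\omega$. A bound state has $q_\omega[k]=0$ with $\omega<m$, and therefore $Q[k]<0$. Conversely, if $Q[k]<0$ for some $k$, the bottom of the spectrum of $q_\omega$ passes through zero at some $\omega<m$. This zero is an eigenvalue, because the continuum starts at $m^2-\omega^2$. A channel thus binds exactly when $Q$ takes a negative value.

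By (\ref{Qr}), the property $Q\ge0$ survives if $m$ is lowered, if $G$ is raised, or if both are reduced by a common factor. This establishes the thresholds in (A). It also shows that $m_\pm(G)$ is nondecreasing and $m_\pm(G)/G$ is nonincreasing.

For the lower bounds we use the classical Hardy--Riccati inequality
\begin{equation}
\int p\,u'^2\ge\int\left(\phi'-\phi^2/p\right)u^2 ,
\label{ric}
\end{equation}
which follows from $\int p\,(u'+\phi u/p)^2\ge0$. It suffices to consider $u$ supported away from the endpoints.

In the $\frac12^+$ channel take $(m,G)=(1.44,1.2)$. Apply (\ref{ric}) to (\ref{Qs}) with $p=s^4(1-x)^{3/2}J$ and $\phi=1.06\,s^{7/2}(1-x)^{3/2}$. The resulting coefficient of $u^2$, divided by $2s^{5/2}\sqrt{1-x}$, is
\[
1.06(3.5-6.5x)+6.912s^{3/2}-\tfrac12m^2\sigma\ell-1.06^2\sqrt s\,(1-x)/J .
\]
Since $\frac12m^2\sigma\ell<3.69$, this is at least
\[
\sqrt s\,(1-\sqrt s)\left[6.9s-1.124(1+s)(1+\sqrt s)/J\right].
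\]
The bracket is positive. For $s\le\frac14$, use $sJ\ge0.465$ and $(1+s)(1+\sqrt s)\le1.875$. For $s\ge\frac14$, use $J\ge\sqrt2$ and $(1+s)(1+\sqrt s)\le7.5s$. By the monotonicity just noted, $m_+\ge\min(1.2G,1.44)$.

In the $\frac12^-$ channel take $(m,G)=(1.45,0.8)$. Apply (\ref{ric}) to (\ref{Qr}) with $p=r^2(1-x)h$ and $\phi=r(1-x)(1-s)$. As $h\ge1$, the coefficient of $u^2$, divided by $\kappa s(1-s)(1-x)$, is at least
\[
1+\theta+3s-s(1+s)(m^2\sigma-4mGb).
\]
Here $m^2\sigma<6.321$ and $4mGb\ge7.84s^{3/2}\ge7.84(s-\frac4{27})$. The expression therefore exceeds $1.49-4.49s+7.84s^3$, which is positive because $1.49+7.84s^3\ge4.89s$. Hence $m_-\ge\min(1.8125G,1.45)$, and the lower bound in (\ref{A1}) follows.

For the upper bound, take $u=1$ in the $\frac12^+$ channel. This gives
\begin{equation}
m_+\le m_{\rm rot}=\frac{\pi G}{4}\left[\int_0^1\sigma\ell\,s^{5/2}\sqrt{1-x}\,ds\right]^{-1}.
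\end{equation}
The weight $s^{5/2}\sqrt{1-x}$ has integral $\frac12{\rm B}(\frac74,\frac32)=0.15975\ldots$, and its averages are $\langle x\rangle=\frac7{13}$ and $\langle\ln x\rangle=\pi-\frac{176}{45}$. By Jensen's inequality, $\langle\ell\rangle\ge\exp\langle\ln\tilde\ell\rangle>0.97608$. With $\sigma\ge2\sqrt2$ we obtain $m_{\rm rot}<1.781G$. Comparison with the lower bound on $m_-$ gives the first statement of (C).

In the $\frac12^-$ channel take $u=\sqrt s\,(1-0.8x)$. This falls as $1/r$, and a cutoff at radius $R$ changes $Q$ only by $O(1/R)$. Write $d\mu=s^{-1/2}(1-x)^{3/2}ds$ and
\[
X=\tfrac{2.01}{8}(1-x)(1-4x)^2,\qquad Z=\sqrt2\,m^2x(1-0.8x)^2 .
\]
Then (\ref{Qs}) and (\ref{aux}) give
\[
\tfrac12Q\le\int\ell\,(X-Z)\,d\mu+\frac{2.01}{3.72}\,\frac{3\pi}{256}+0.1015\,mG ,
\]
where the middle term bounds the $b/2$ part of $J$. By (\ref{prof}) and $1-\tilde\ell\le-\ln\tilde\ell$,
\[
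\ell\,(X-Z)\le X-(1+\ln\tilde\ell)Z+(\sqrt{1.4}-1)\max(X-Z,0).
\]
Beta integrals give $\int X\,d\mu=0.25577\ldots$ and $\int Z\,d\mu=0.10936\ldots\,m^2$. For the weight $Z\,d\mu$ one has $\langle x\rangle=0.24275\ldots$ and $\langle\ln x\rangle=-1.7744\ldots$, so that $\langle\ln\tilde\ell\rangle>-0.01786$.

Condition (\ref{A2}) implies $m>1.6$. For $x\ge\frac14$ we then have $X\le Z$, because $1-x\le(1-0.8x)^2/0.64$ and $(1-4x)^2\le9x$. For $x\le\frac14$ we have $X-Z\le(1-0.8x)^2(\frac{2.01}8-\sqrt2m^2x)$. Hence $\int\max(X-Z,0)\,d\mu<0.261/\sqrt m$. Adding the terms shows that (\ref{A2}) makes $Q$ negative. This completes (A).

To prove (B), note that $q_\omega$ exceeds the threshold form for kaon mass $\omega$ by $(m^2-\omega^2)\int r^2k^2dr$. A bound state makes that threshold form negative, so $\omega>m_c$. Next, drop the nonnegative part $\int r^2(hk'^2+Vk^2)\,dr$ of (\ref{q}). Minimizing the remaining coefficient over $b$ gives
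\[
m^2-\omega^2+\kappa\left(G\omega b^3-\tfrac14\sigma\omega^2b^2\right)\ge m^2-\omega^2-\frac{\kappa\sigma^3\omega^4}{432\,G^2}.
\]
For a bound state the right side cannot be positive. Since $\kappa\sigma^3<54.6$, (\ref{B}) follows. Finally, $q_\omega[s]=0$ at $\omega=\omega_{\rm rot}$, so the bottom of the spectrum reaches zero at or before $\omega_{\rm rot}$.

For the limit in (C), put $m=(1-\epsilon)m_{\rm rot}$ and use (\ref{ric}) in the $\frac12^+$ channel with
\[
\phi(s)=-\int_0^s s^4\sqrt{1-x}\left[4(1-\epsilon)mG-m^2\sigma/b\right]ds .
\]
By the definition of $m_{\rm rot}$, $\phi(1)=0$, and so $|\phi|\le{\rm const}\cdot G^2s^{7/2}(1-x)^{3/2}$. By (\ref{aux}), $\phi^2/p\le{\rm const}\cdot G^4s^4\sqrt{1-x}$. The remaining repulsion is $4\epsilon mG\,s^4\sqrt{1-x}$. It dominates once $\epsilon$ is a sufficiently large multiple of $G^2$, which proves (C).

For (D), note that at large $r$ we have $ab^2\sim2\beta^3r^{-9}$, $f-1\sim\frac32\beta^2r^{-6}$ and $h\to1$. Also $r^2w\propto r^{\mp2}$ in the $\frac12^\pm$ channel. Set
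\[
r=R\rho,\qquad R^3=\frac{4\beta G}{3m},\qquad \xi=\frac{3\beta^2m^2}{2R^4}.
\]
If $G\to\infty$ at fixed $\xi$, then $R\to\infty$ and $m/G\to0$. On functions of compact support in $\rho>0$, a positive multiple of (\ref{Qr}) tends to
\begin{equation}
\int_0^\infty\rho^{\mp2}\left[u'^2+\xi(\rho^{-9}-\rho^{-6})u^2\right]d\rho .
\label{lim}
\end{equation}
Let $\xi_\pm$ be the largest $\xi$ for which (\ref{lim}) is nonnegative. Both are finite, because the potential is negative for $\rho>1$. Since $\rho^{-9}-\rho^{-6}\ge-\rho^{-2}$, Hardy's inequality gives $\xi_-\ge\frac14$. The substitution $u\to\rho^2u$ turns the $\frac12^+$ form into the $\frac12^-$ form with an added potential $2/\rho^2$. Therefore $\xi_+\ge\xi_-+2$.

If $\xi>\xi_\pm$, a fixed trial function shows that the channel binds at large $G$. Now let $\xi<\xi_\pm$. Choose $r_0$ so that the three coefficients in (\ref{Qr}) have their asymptotic forms within factors $1\pm\epsilon$ for $r>r_0$. At large $G$ the integrand is nonnegative for $r<r_0$, and we discard that region. Multiply $u$ by a function rising linearly from 0 at $\rho_0=r_0/R$ to 1 at $2\rho_0$. On that shell, $u'^2$ grows by at most $\epsilon u'^2+(1+1/\epsilon)u^2/\rho_0^2$. As $\rho_0\to0$, the last term is absorbed by a fraction $\epsilon$ of the $\rho^{-9}$ repulsion, and the potential stays positive on the shell. After a rescaling of $\rho$, $Q$ is thus bounded below by a positive multiple of (\ref{lim}) with coupling $\xi[1+O(\epsilon)]$. For small $\epsilon$ this is nonnegative. Solving $\xi=\xi_\pm$ for $m$ proves (D), with
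\begin{equation}
c_\pm=(2\xi_\pm/3)^{3/10}(4/3)^{2/5}\beta^{-1/5}.
\end{equation}

We now set $N_c=3$, $f_\pi=93$ MeV and $m_K=495$ MeV. As $e$ grows, $m$ decreases and $m_c$ does not. An exotic is therefore bound exactly for $e$ below a critical charge $e_c$. At $e=3.4$ we have $m/G=1.782$. At $e=3.9$ we have $m/G=1.181$ and $m=1.365$. By (\ref{A1}),
\begin{equation}
3.4<e_c<3.9 .
\end{equation}
Table I lists the bounds for the three charges of Ref.~\cite{DT} and for the standard fit \cite{ANW} used in Ref.~\cite{IKOR}.

\begin{table}[hbt]
\caption{Bounds on the critical kaon mass $m_K^c=ef_\pi m_c$, and on the energy $\omega$ of an exotic bound state at $m_K=495$ MeV. Energies are in MeV. The last column has $f_\pi=64.5$ MeV, the others $f_\pi=93$ MeV.}
\begin{center}
\begin{tabular}{|c|ccc|c|}
\hline
$e$ & 3.4 & 4.2 & 4.6 & 5.45\\
$G$ & 0.878 & 1.340 & 1.608 & 2.257\\
\hline\hline
lower bound on $m_K^c$ & 333 & 562 & 616 & 506\\
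upper bound on $m_K^c$ & 494.8 & 933 & 1121 & 1076\\
bound state & $432<\omega<495$ & none & none & none\\
\hline
$M_\Theta-M_N$ of Ref.~\cite{DT}, $f_K=f_\pi$ & 391 & 642 & 811 & --\\
\hline
\end{tabular}
\end{center}
\end{table}

For all three charges, the estimates of Ref.~\cite{DT} lie on the same side of the threshold as our results. At $e=3.4$ they give a binding energy of 104 MeV, whereas (\ref{B}) allows less than 63 MeV. Their numbers include the pion mass and some $1/N_c$ terms, so the difference need not be due to the three approximations alone.

The bounds also tie the exotic to the decuplet--octet splitting $\Delta=3/(2\lambda_c)$. The known numerical value $\lambda_c\simeq53.5/(e^3f_\pi)$ \cite{ANW} gives $G\,ef_\pi\simeq2.71\Delta$. For $G\le1.2$ the critical kaon mass then lies between $3.2\Delta$ and $4.9\Delta$. With physical $f_\pi$ and $m_K$, a stable exotic requires $\Delta<155$ MeV, well below the observed 231 MeV.

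Statement (A) proves, for every coupling and every partial wave, the finding of Ref.~\cite{IKOR} that exotic binding needs sufficiently strong symmetry breaking. Statement (D) shows that the positive parity found there is not a general property of the model. For the parameters of Ref.~\cite{IKOR}, (\ref{A2}) guarantees a $\frac12^-$ bound state for $m_K\ge1076$ MeV, slightly below the quoted $P$-wave threshold. We have not located the coupling at which $m_+$ and $m_-$ cross.

In summary, the rigid rotator bounds the mass of a stable exotic from above. Its binding threshold is exact at weak coupling, but has the wrong growth and the wrong parity at strong coupling. For $4.2\le e\le4.6$, the range preferred by the fits of Ref.~\cite{DT}, no exotic is bound in any partial wave. These results do not address resonances above threshold, $1/N_c$ corrections, or the effects of $m_\pi\ne0$ and $f_K\ne f_\pi$.

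\begin{thebibliography}{99}
\bibitem{DT} G. Duplan\v{c}i\'c and J. Trampeti\'c, Phys. Rev. D {\bf 69}, 117501 (2004).
\bibitem{Hicks} K. H. Hicks, Eur. Phys. J. H {\bf 37}, 1 (2012).
\bibitem{rot} M. Prasza{\l}owicz, in {\it Skyrmions and Anomalies} (World Scientific, 1987); D. Diakonov, V. Petrov and M. Polyakov, Z. Phys. A {\bf 359}, 305 (1997).
\bibitem{YA} H. Yabu and K. Ando, Nucl. Phys. B {\bf 301}, 601 (1988); H. Walliser and V. B. Kopeliovich, hep-ph/0304058.
\bibitem{Cohen} T. D. Cohen, hep-ph/0309111; hep-ph/0312191.
\bibitem{IKOR} N. Itzhaki, I. R. Klebanov, P. Ouyang and L. Rastelli, Nucl. Phys. B {\bf 684}, 264 (2004); I. R. Klebanov and P. Ouyang, hep-ph/0408251. Our Eqs.~(\ref{q}) and (\ref{V}) correspond to Eqs.~(3.6)--(3.9) of the first paper, whose $f_\pi$ is twice ours.
\bibitem{CK} C. G. Callan and I. R. Klebanov, Nucl. Phys. B {\bf 262}, 365 (1985); C. G. Callan, K. Hornbostel and I. R. Klebanov, Phys. Lett. B {\bf 202}, 269 (1988).
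\bibitem{WW} H. Walliser and H. Weigel, Eur. Phys. J. A {\bf 26}, 361 (2005), hep-ph/0510055.
\bibitem{PRM} B.-Y. Park, M. Rho and D.-P. Min, hep-ph/0405246.
\bibitem{MT} J. B. McLeod and W. C. Troy, Proc. Roy. Soc. Edinburgh A {\bf 118}, 271 (1991).
\bibitem{CDSS} M. Creek, R. Donninger, W. Schlag and S. Snelson, arXiv:1603.03662.
\bibitem{KK} D. B. Kaplan and I. R. Klebanov, Nucl. Phys. B {\bf 335}, 45 (1990).
\bibitem{ANW} G. S. Adkins, C. R. Nappi and E. Witten, Nucl. Phys. B {\bf 228}, 552 (1983).
\end{thebibliography}

\end{document}
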